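# All-Orders Perturbative/Non-Perturbative Relations for Differential Equations of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove perturbative/non-perturbative (P/NP) relations to all orders in $\hbar$ for linear differential equations of any order with rational coefficients and a smooth WKB curve. The Riemann bilinear pairing of the quantum periods reduces to a sum over the poles of the equation, with no contribution from turning points. Under a non-degeneracy condition at the poles, the pairing entering the P/NP relation equals its classical value, and each flow has an explicit Hamiltonian. This proves a genus-three relation previously verified only to finite order, and extends it to every $(A_{N-1},A_{M-1})$ curve. Near a maximally degenerate polynomial curve we also determine the integration constants, so that the non-perturbative periods themselves follow from perturbation theory. We apply the result to the general sextic potential and to a non-hyperelliptic curve of genus three.

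## 1 Introduction

A tunneling amplitude is invisible at every order of perturbation theory, and the direct way to compute it is to expand about an instanton. For the double well and several other one-dimensional systems there is a shortcut. The exact quantization condition contains a perturbative function $B$ and an instanton function [1], and a differential relation produces the second from the first, order by order [2–4]. This is the P/NP relation.

Gorsky and Milekhin interpreted the relation as a Whitham flow at fixed perturbative action, governed by the Riemann bilinear identity [5]. When the WKB differential has residues, the flow must also preserve them [6, 7].

Quantum periods of higher genus were studied in [8], and several groups have recently obtained P/NP relations for such Schrödinger problems. Türe and Ünsal use a Picard–Fuchs basis [9]. Gahramanov shows that, for polynomial potentials, the turning-point corrections to the bilinear identity cancel through $\hbar^8$, and at all orders under a local hypothesis [10]. Çavuşoğlu and Tezgin introduce further deformations to isolate one pair of periods [11]. Related all-orders statements in rank two follow from the symplectic property of the monodromy map [13, 14].

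The closest work is that of Kaya, Konya and Kozçaz [12], whose construction we use. They lift residue-preserving flows so that all perturbative periods stay fixed, and show that simple turning points of a Schrödinger equation do not contribute to the pairing. Two questions remain open there. For their third-order equation, individual turning points do contribute, and the relation is verified only through $\hbar^5$ at generic moduli and through $\hbar^{11}$ in one example. Also, at any order of the equation, the flow determines a dual period only once its value on a reference slice is supplied. We address both questions.

**i. *Equations of arbitrary order.*** The pairing is a sum of residues at the poles of the equation, computed from a local factorization into first-order operators, Eq. (2.5). The turning points may have any ramification order.

**ii. *Absence of quantum corrections.*** At non-degenerate irregular or Fuchsian poles, the residues needed for the P/NP relation are classical. Every residue-preserving flow then satisfies
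$$\widehat{\mathcal V}\mathcal A_I=\frac{\partial\mathscr H_{\mathcal V}}{\partial B_I}$$
to all orders, with $\mathscr H_{\mathcal V}$ read off from the classical curve, Eq. (2.8).

**iii. *Dual periods without boundary data.*** Near a maximally degenerate polynomial curve, the dual periods are given in closed form by Eq. (3.6). Its ingredients are perturbation theory at the nodes, Gamma functions and an elementary logarithmic integral. The proof includes the local statement assumed in [10] as Hypothesis W.

**iv. *Non-hyperelliptic curves.*** The third-order relations of [12] hold with no remainder. We compute the three dual periods of that curve through their first fluctuation correction, and give a genus-four example.

To our knowledge, i and ii are new for equations of order three and higher, and iii is new at higher genus even for Schrödinger equations. We have been able to compare with only part of [11]. All our statements concern formal series in $\hbar$, and we make no claim about Borel summability.

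Section 2 constructs the relation and Section 3 integrates it. Sections 4 and 5 treat the examples. Appendix A proves the two formulas for the pairing, Appendix B analyzes a cycle passing through a node, and Appendix C derives the perturbative periods used in Section 5.

## 2 Construction of the All-Orders P/NP Relation

Let
$$F(z,y)=y^N+\sum_{k=1}^N f_k(z)\,y^{N-k},$$
where the $f_k$ are rational in $z$ and holomorphic in some parameters $s$. We study $L\psi=0$, where $L$ is the Weyl quantization of $F$,
$$f(z)\,y^m\ \longmapsto\ \sum_{l=0}^m\binom ml\Big(\frac\hbar2\Big)^l f^{(l)}(z)\,(\hbar\partial_z)^{m-l}.\tag{2.1}$$
Let $\mathcal P$ consist of the poles of the $f_k$ together with $z=\infty$. We assume that the curve $\Sigma=\{F=0,\ z\notin\mathcal P\}$ is smooth and connected, and denote the genus of its compactification by $h$. As $s$ varies, the poles must stay distinct and no turning point may run into a pole. Turning points may collide with one another as long as $\Sigma$ stays smooth.

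### I. Quantum periods

The WKB ansatz $\psi=\exp\int\lambda$ gives
$$\lambda=\sum_{k\ge0}\hbar^{k-1}P_k\,dz=\frac{y\,dz}{\hbar}-\frac12\,d\log F_y+O(\hbar).$$
Each $P_k$ is rational on $\Sigma$, with poles only at the turning points $F_y=0$. Put $\lambda^\circ=\lambda+\frac12d\log F_y$. This form has no residues at turning points (Appendix A.1). For a symplectic basis with $\mathfrak a_I\cdot\mathfrak b_J=\delta_{IJ}$ we define
$$B_I=\frac1{2\pi i}\oint_{\mathfrak a_I}\lambda^\circ,\qquad \mathcal A_I=\oint_{\mathfrak b_I}\lambda^\circ .\tag{2.2}$$

A variation $\delta$ is a combination of parameter derivatives and $\hbar\partial_\hbar$, taken at fixed $z$. It is *residue preserving* if $\delta\lambda$ has no residues above $\mathcal P$. By (2.1), the operator $\hbar^{-N}L$ depends only on the ratios $f_k/\hbar^k$, so $\hbar\partial_\hbar$ acts like $\delta f_k=-kf_k$. After adding this scaling to the parameters, we may assume $\delta\hbar=0$ in all proofs.

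### II. The bilinear pairing

For two residue-preserving variations, the Riemann bilinear identity reads
$$\Omega(\delta_1,\delta_2)\equiv\sum_{I=1}^h\big(\delta_1B_I\,\delta_2\mathcal A_I-\delta_2B_I\,\delta_1\mathcal A_I\big)=\sum\operatorname{Res}\,(\Phi\,\delta_2\lambda),\qquad d\Phi=\delta_1\lambda .\tag{2.3}$$
The sum includes the turning points, where the order of the poles grows with the WKB order.

To eliminate these terms, order the $N$ sheets near each $p\in\mathcal P$ in any way, and factorize
$$\hbar^{-N}L=(\partial_z-w_N)\cdots(\partial_z-w_1),\qquad w_j=\partial_z\log\frac{\operatorname{Wr}(\psi_1,\dots,\psi_j)}{\operatorname{Wr}(\psi_1,\dots,\psi_{j-1})}=\frac{y_j}\hbar+\cdots.\tag{2.4}$$
At each order, $w_j$ is a Puiseux series in $x=z-p$, or in $x=1/z$ at infinity. The residue of a Puiseux form means its coefficient of $dx/x$. In Appendix A.2 we prove that, to all orders,
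$$\boxed{\ \Omega(\delta_1,\delta_2)=\sum_{p\in\mathcal P}\mathcal I_p,\qquad \mathcal I_p=\sum_{j=1}^N\operatorname{Res}_p\,(\partial_z^{-1}\delta_1w_j)\,\delta_2w_j\,dz\ }\tag{2.5}$$

Write $y_j\,dz=\eta_j\,dx/x$. We call a pole *admissible* if, throughout the family, it is of one of the following types.

- *Irregular:* for a fixed $r>0$, the limits $\alpha_j=\lim_{x\to0}x^r\eta_j$ exist and are distinct.
- *Fuchsian:* the $\eta_j$ are bounded, and the curve $\prod_j(\eta-\eta_j(x))=0$ in the $(x,\eta)$ plane is smooth over $x=0$.

For example, every finite pole of a Schrödinger potential is admissible.

Suppose that all poles are admissible, that $\delta_1$ and $\delta_2$ preserve the residues of $y\,dz/\hbar$, and that $\delta_1$ fixes the $\alpha_j/\hbar$. In Appendix A.3 we prove that both variations are then residue preserving, and that
$$\boxed{\ \Omega(\delta_1,\delta_2)=\sum_{p\in\mathcal P}\sum_{j=1}^N\operatorname{Res}_p\Big(\partial_z^{-1}\delta_1\frac{y_j}\hbar\Big)\,\delta_2\frac{y_j}\hbar\,dz\ }\tag{2.6}$$
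The left side contains the full quantum periods, while the right side is classical.

### III. The flow at fixed actions

Assume that the poles are admissible and that the family has $h$ internal parameters $u_\alpha$. By this we mean that they do not move the poles and that the forms $\partial_{u_\alpha}y\,dz$ are a basis of holomorphic differentials. The leading term of $\partial B_I/\partial u_\alpha$ is then invertible, so the $B_I$ can replace the $u_\alpha$ as coordinates.

Let $\mathcal V$ be a vector field on $\hbar$ and the remaining parameters that preserves the residues of $y\,dz/\hbar$. Following [7, 12], let $\widehat{\mathcal V}$ be its lift with $\widehat{\mathcal V}B_I=0$. Then $\Omega(\partial_{B_I},\widehat{\mathcal V})=\widehat{\mathcal V}\mathcal A_I$.

At each irregular pole, expand
$$\eta_j=\sum_{m\ge0}t_{j,m}\,x^{-m}+\sum_{m>0}H_{j,m}\,x^{m},\tag{2.7}$$
with $m$ rational. Internal variations fix the $t_{j,m}$, and in particular the $\alpha_j$, so (2.6) applies. The primitive of $\partial_{B_I}y_j\,dz$ is $\sum_m\partial_{B_I}H_{j,m}\,x^m/m$. A fixed Fuchsian pole contributes nothing, and a moving pole adds the term (A.6). We obtain
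$$\boxed{\begin{gathered}\widehat{\mathcal V}\mathcal A_I=\frac{\partial\mathscr H_{\mathcal V}}{\partial B_I},\\ \mathscr H_{\mathcal V}=\sum_{p\ \rm irr.}\ \sum_{j,\,m>0}\frac{H_{j,m}}{m\hbar}\,\mathcal V\Big(\frac{t_{j,m}}\hbar\Big)+\sum_{p\ne\infty}\frac{\mathcal Vp}{2\hbar^2}\operatorname{Res}_p\sum_jy_j^2\,dz\end{gathered}}\tag{2.8}$$
These are the Hamiltonians of the classical Whitham hierarchy [16]. Quantum corrections enter only through the perturbative functions $u_\alpha(B)$.

Taking both variations internal in (2.6) gives $\partial\mathcal A_I/\partial B_J=\partial\mathcal A_J/\partial B_I$, so a quantum prepotential exists locally to all orders. We may also substitute power series in $\hbar$ for the parameters. This covers quantum-corrected potentials and other operator orderings whenever their Weyl symbols lie in an admissible family.

## 3 Integration Without Boundary Data

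We now take the $(A_{N-1},A_{M-1})$ curves
$$F=y^N\pm z^M+\sum_{iM+jN<NM}c_{ij}\,y^iz^j,\tag{3.1}$$
with $h\ge1$. The only pole is at infinity, and it is admissible with $r=1+M/N$. There
$$\frac{\partial y}{\partial c_{ij}}\,dz=-\frac{y^iz^j}{F_y}\,dz\ \propto\ z^{\theta_{ij}/N}\big(1+o(1)\big)\frac{dz}z,\qquad\theta_{ij}=(i+1)M+(j+1)N-NM .\tag{3.2}$$
The coefficients with $\theta_{ij}<0$ correspond to the interior points of the Newton polygon and are the internal parameters. Those with $\theta_{ij}=0$ are masses, which shift the residues linearly. Those with $\theta_{ij}>0$ are couplings, which we hold fixed in this section.

We call a parameter value $s_*$ *maximally degenerate* if:

- the only singularities of its curve $\Sigma_*$ are ordinary nodes with $F_{yy}\ne0$;
- every component of $\Sigma_*$ is rational;
- $y\,dz$ has no residues at infinity.

The basic example is $y^2=W(z)^2$ with $W$ square-free, whose nodes are degenerate harmonic wells. Let $\mu$ denote the deviations of the masses from their values at $s_*$. We allow $\mu\neq0$.

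### 3.1 Perturbative data

Form the graph whose vertices are the components of $\Sigma_*$ and whose edges are the nodes, and choose a spanning tree. Exactly $h$ nodes lie outside the tree. Each gives a vanishing cycle $\mathfrak a_I$, and a cycle $\mathfrak b_I$ that crosses this node and closes through the tree. Adding $\mathfrak a$-cycles to $\mathfrak b_I$ does not affect (2.8), so we need not impose $\mathfrak b_I\cdot\mathfrak b_J=0$.

For a node $n$ on $\mathfrak b_I$, located at $z_n$, let $2\pi iB_n$ be the integral of $\lambda^\circ$ counterclockwise around $z_n$, on the branch along which $\mathfrak b_I$ enters. This orientation has intersection $+1$ with $\mathfrak b_I$. The relations among the vanishing cycles make each $B_n$ a constant linear combination of $B_1,\dots,B_h$ and $\mu/\hbar$.

The contour for $J_n=\hbar B_n$ is a fixed circle. Its WKB coefficients are therefore holomorphic at $s_*$, and their Taylor coefficients are residues. For a Schrödinger equation this is ordinary perturbation theory in the well.

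The classical Jacobian $\partial J_I/\partial u_\alpha$ remains invertible at $s_*$. Indeed, an internal variation gives a form $-\delta F\,dz/F_y$ on the normalization of $\Sigma_*$, whose only poles are simple ones at the nodes, with opposite residues on the two branches. If the residues off the tree vanish, the residue theorem, applied starting from the leaves, shows that all residues vanish. A holomorphic form on a rational curve is zero, and $\deg_y\delta F<N$ then gives $\delta F=0$.

We use the flow $\mathcal V=\hbar\partial_\hbar+\mu\cdot\partial_\mu$. Inserting $u(J,\mu,\hbar)$ in its Hamiltonian and expanding at fixed $B$ and $\mu/\hbar$ defines polynomials $\mathscr H_k$:
$$\mathscr H=-\frac1{\hbar^2}\sum_{j,\,m>0}\frac{t_{j,m}H_{j,m}}m=\sum_{k\ge-2}\hbar^k\,\mathscr H_k(B,\mu/\hbar).\tag{3.3}$$
The first of them, $\mathscr H_{-2}$, is a constant.

### 3.2 The dual periods

Let $\mathcal G$ be the Stirling series of $\log[\Gamma(\frac12+B)/\sqrt{2\pi}]$,
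$$\mathcal G(B)=B\log B-B+\sum_{k\ge1}\frac{(2^{1-2k}-1)\,\mathrm B_{2k}}{2k(2k-1)\,B^{2k-1}},$$
where the $\mathrm B_{2k}$ are Bernoulli numbers. Cut $\mathfrak b_I$ at $z=z_n+\epsilon$ on both branches of each node that it crosses, and call the part outside the nodes $\mathfrak b_I(\epsilon)$. The integral over this part is holomorphic at $s_*$, order by order. The remaining pieces are computed in Appendix B, and give
$$\mathcal A_I=\sum_{n\in\mathfrak b_I}\big[\mathcal G(B_n)+B_n\log\hbar\big]+\frac1\hbar\sum_{k\ge0}\hbar^kR_k(J,\mu),\tag{3.4}$$
with every $R_k$ holomorphic at the origin. This is the gap structure used as a boundary condition for the holomorphic anomaly equation [21]. Since $\lambda^\circ$ has no term of order $\hbar^0$, we have $R_1=0$.

At fixed $B$ and $\mu/\hbar$, regroup the last term of (3.4) as $\sum_{k\ge-1}\hbar^k\mathcal A_{I,k}$. In these variables $\widehat{\mathcal V}=\hbar\partial_\hbar$, which annihilates $\mathcal G(B_n)$. Both sides of (2.8) are thus holomorphic at $s_*$, and we can compare their expansions:
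$$k\,\mathcal A_{I,k}=\frac{\partial\mathscr H_k}{\partial B_I}\quad(k\ne0),\qquad\sum_{n\in\mathfrak b_I}B_n=\frac{\partial\mathscr H_0}{\partial B_I}.$$

Only $\mathcal A_{I,0}$ is left undetermined by the flow. Because $R_1=0$, it is the linear Taylor term of the classical function $R_0$.

To compute it, let $\omega$ be the first-order variation of $y\,dz/\hbar$ at $s_*$. This is the unique form on the normalization with only simple poles, having residues $\pm B_n$ at the nodes and the residues of $\lambda^\circ$ at infinity. Let $\kappa_n$ be the slope $dy/dz$ of the outgoing branch minus that of the incoming branch. The outer part of the cycle contributes the integral of $\omega$, and each node contributes (B.2). Their sum is independent of $\epsilon$, so $\mathcal A_{I,0}$ equals
$$\ell_I=\lim_{\epsilon\to0}\Big[\int_{\mathfrak b_I(\epsilon)}\omega-\sum_{n\in\mathfrak b_I}B_n\log(\kappa_n\epsilon^2)\Big].\tag{3.5}$$
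The components are rational, so this is a sum of logarithms. We conclude that near any maximally degenerate point,
$$\boxed{\ \mathcal A_I=\sum_{n\in\mathfrak b_I}\big[\mathcal G(B_n)+B_n\log\hbar\big]+\ell_I+\sum_{k\ne0}\frac{\hbar^k}k\,\frac{\partial\mathscr H_k}{\partial B_I}\ }\tag{3.6}$$
The branches of the logarithms record the winding of $\mathfrak b_I$ around the vanishing cycles and punctures.

Undoing the regrouping gives the convergent Taylor series of each $R_k$. Equation (3.6) therefore also determines the WKB periods at finite $J$ and $\mu$ near $s_*$. Away from $s_*$ it determines them only through analytic continuation.

## 4 Double Well and Sextic Potential

We first test (3.6) on the double well $y^2=(z^2-\frac14)^2-2\hbar E$. At infinity $\eta_j=-zy_j$, and this sign drops out of (3.3). From
$$\pm zy=z^3-\frac z4-\frac{\hbar E}z-\frac{\hbar E}{4z^3}+\cdots$$
we find $\mathscr H=-E/3\hbar$. Both nodes have $B_n=B$ and $\kappa_n=2$, and (3.5) gives $\ell=-2B\log2$. The perturbative energy is $E=B-\hbar(3B^2+\frac14)-\hbar^2(17B^3+\frac{19}4B)+\cdots$, so
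$$\mathcal A=2\mathcal G(B)+2B\log\frac\hbar2+\frac1{3\hbar}+\hbar\Big(17B^2+\frac{19}{12}\Big)+\cdots .$$
This reproduces the instanton function of [1], together with the power of $2/\hbar$ that accompanies it in the quantization condition.

Now take the general sextic
$$y^2=z^6+a_4z^4+a_3z^3+a_2z^2+a_1z+a_0 .$$
Its maximally degenerate curve is $y^2=W^2$ with $W=z^3+\frac12a_4z+\frac12a_3$, and $\mu=a_2-\frac14a_4^2$. Up to terms independent of the actions, (3.3) gives
$$\mathscr H=-\frac{a_4a_0+3a_3a_1}{8\hbar^2}.$$
This agrees with [12] up to the orientation of the dual cycles.

Let $W$ have real zeros $r_L<r_C<r_R$. The three well actions satisfy $B_C=B_L+B_R+\mu/2\hbar$. On the components $y=\pm W$,
$$\omega=\pm\Big(\frac{B_C}{z-r_C}-\frac{B_L}{z-r_L}-\frac{B_R}{z-r_R}\Big)dz,\qquad\kappa_n=2|W'(r_n)|.$$
The left barrier cycle runs from $r_L$ to $r_C$ on $y=W$ and returns on $y=-W$. Hence
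$$\boxed{\begin{aligned}\mathcal A_L={}&\sum_{n=L,C}\Big[\mathcal G(B_n)+B_n\log\frac{\hbar}{2|W'(r_n)|(r_C-r_L)^2}\Big]\\&+2B_R\log\frac{r_R-r_L}{r_R-r_C}+\sum_{k\ne0}\frac{\hbar^k}k\frac{\partial\mathscr H_k}{\partial B_L}\end{aligned}}\tag{4.1}$$
The derivative is taken at fixed $B_R$ and $\mu/\hbar$, and $\mathcal A_R$ follows by exchanging $L$ and $R$. No reference slice is needed. Setting $\mu=3\zeta\hbar$ gives the quantum-corrected sextic of [12].

## 5 Non-hyperelliptic Curves

### 5.1 The genus-three relation

The third-order equation of [12], which at $v=0$ is the $(A_2,A_3)$ equation of [15], is
$$\big[\hbar^3\partial_z^3+v\hbar\partial_z+z^4+az^2+bz+c\big]\psi=0 .\tag{5.1}$$
It is already Weyl ordered. The internal parameters are $v,b,c$, and there are no masses. On the sheet labeled by $\varrho$, with $\varrho^3=-1$,
$$zy=\varrho z^{7/3}+\frac{\varrho a}3z^{1/3}-\frac v{3\varrho}z^{-1/3}+\cdots+\frac{av}{9\varrho}z^{-7/3}+\cdots,$$
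where the omitted powers do not enter (2.8). Summing over the three sheets gives
$$\boxed{\ \partial_a\mathcal A_I\big|_{B,\hbar}=-\frac1{\hbar^2}\frac{\partial v}{\partial B_I},\qquad\hbar\partial_\hbar\mathcal A_I\big|_{B,a}=\frac{6a}{7\hbar^2}\frac{\partial v}{\partial B_I}\ }\tag{5.2}$$
These are the relations of [12], with the $O(\hbar^7)$ remainders now shown to vanish. The different placement of factors of $i$ in our definition (2.2) cancels between the two sides.

### 5.2 The three dual periods

For $a\ne0$ a dilation sets $a=-4$. The point $(v,b,c)=(-3,0,2)$ is then maximally degenerate, with normalization
$$z=\sigma^3-3\sigma,\qquad y=-(\sigma^4-4\sigma^2+2).$$
The three nodes are as follows.

| $n$ | $(z,y)$ | $\sigma_n^{\rm in}$ | $\sigma_n^{\rm out}$ | $\kappa_n$ |
|---|---|---|---|---|
| $0$ | $(0,1)$ | $\sqrt3$ | $-\sqrt3$ | $4/\sqrt3$ |
| $\pm$ | $(\pm\sqrt2,-1)$ | $(\pm\sqrt2+\sqrt6)/2$ | $(\pm\sqrt2-\sqrt6)/2$ | $8/\sqrt6$ |

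The cycle $\mathfrak b_n$ runs from $\sigma_n^{\rm out}$ to $\sigma_n^{\rm in}$, and $\omega=\sum_nB_n\,d\log[(\sigma-\sigma_n^{\rm in})/(\sigma-\sigma_n^{\rm out})]$. In $\ell_n$, the coefficient of $B_m$ for $m\ne n$ is the logarithm of a cross-ratio. The coefficient of $B_n$ is
$$-\log\big[-\kappa_n\,z'(\sigma_n^{\rm in})\,z'(\sigma_n^{\rm out})\,(\sigma_n^{\rm in}-\sigma_n^{\rm out})^2\big].$$

The Hamiltonian is $\mathscr H=-24v/7\hbar^2$. Up to additive constants, Appendix C gives
$$\begin{aligned}\mathscr H_{-1}&=-\tfrac{24}7\big[2\sqrt3B_0+\sqrt6(B_++B_-)\big],\qquad\mathscr H_0=\tfrac12\big(B_0^2+B_+^2+B_-^2\big),\\ \mathscr H_1&=\tfrac{\sqrt3}{6912}\,B_0\big[436B_0^2+1152(B_+^2+B_-^2-3B_+B_-)+727\big]\\&\quad+\tfrac{\sqrt6}{6912}\,(B_++B_-)\big[184(B_+^2+B_-^2)+68B_+B_--288B_0^2+223\big].\end{aligned}\tag{5.3}$$
Equation (3.6) now yields
$$\boxed{\begin{aligned}\mathcal A_0={}&\frac{48\sqrt3}{7\hbar}+\mathcal G(B_0)+B_0\log\frac{-\hbar}{576\sqrt3}\\&+(B_++B_-)\log(12\sqrt2-17)+\hbar\frac{\partial\mathscr H_1}{\partial B_0}+O(\hbar^2),\\ \mathcal A_\pm={}&\frac{24\sqrt6}{7\hbar}+\mathcal G(B_\pm)+B_\pm\log\frac\hbar{144\sqrt6}+B_\mp\log\big(-\tfrac12\big)\\&+B_0\log(12\sqrt2-17)+\hbar\frac{\partial\mathscr H_1}{\partial B_\pm}+O(\hbar^2)\end{aligned}}\tag{5.4}$$

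There are two independent checks. Direct integration gives
$$\int_{\mathfrak b_n}y\,dz=-3\Big[\tfrac17\sigma^7-\sigma^5+2\sigma^3-2\sigma\Big]_{\sigma_n^{\rm out}}^{\sigma_n^{\rm in}},$$
which equals $48\sqrt3/7$ for $n=0$ and $24\sqrt6/7$ for $n=\pm$, as in (5.4). Also, all mixed terms cancel in the perturbative computation of $\mathscr H_0$, leaving $\partial\mathscr H_0/\partial B_n=B_n$, as Section 3.2 requires.

### 5.3 A curve of genus four

Take the upper sign in (3.1), and pair an internal parameter $c_{ij}$ with the coupling $c_{N-2-i,M-2-j}$. Their exponents in (3.2) are opposite, so only the leading terms contribute. Each sheet gives $-1/(N^2m\hbar^2)$ with $m=-\theta_{ij}/N$, and the pairing is $1/(\theta_{ij}\hbar^2)$.

Consider for example
$$F=y^3+(\alpha z^2+\beta z+u_4)\,y+z^5+\gamma z^3+u_3z^2+u_2z+u_1 .$$
The parameters $(u_1,u_2,u_3,u_4)$ have $\theta=(-7,-4,-1,-2)$, and $(\alpha,\beta,\gamma)$ have $\theta=(4,1,2)$. The corrections in (3.2) start at relative order $z^{-4/3}$, while the sum of an internal and an external $\theta$ is at most $3$. Only pairs with opposite exponents therefore contribute. To all orders, at fixed actions,
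$$\hbar^2\partial_\alpha\mathcal A_I=-\frac14\frac{\partial u_2}{\partial B_I},\qquad\hbar^2\partial_\beta\mathcal A_I=-\frac{\partial u_3}{\partial B_I},\qquad\hbar^2\partial_\gamma\mathcal A_I=-\frac12\frac{\partial u_4}{\partial B_I}.\tag{5.5}$$

## Appendix A. Localization of the pairing and cancellation of quantum corrections

For $N=2$, the argument of [12] absorbs a variation near a turning point into a change of coordinate. We absorb it into a differential operator instead. The trace form used below is modeled on Krichever's symplectic form for isomonodromy equations [17]. Its reduction to the $w_j$ is a version of the Miura transformation [18].

### A.1 Turning points

Let $U$ be a small disc about $z_0\notin\mathcal P$, so that the part $\Sigma_U$ of the curve above it is a disjoint union of discs. Let $\mathcal D$ be the ring of series $\sum_{k\geq0}\hbar^kD_k$, where each $D_k$ is a polynomial in $\hbar\partial_z$ with coefficients holomorphic on $U$. We claim that for every $G\in\mathcal D$ there are $X,C\in\mathcal D$ with
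$$G+\hbar^{-1}[L,X]=CL .\tag{A.1}$$

The leading symbol of this equation is $G_0+F_y\partial_zX_0-F_z\partial_yX_0=C_0F$. On the curve it says
$$dX_0=-G_0\,dz/F_y .$$
Since $\Sigma$ is smooth, $dz/F_y=-dy/F_z$ is holomorphic, and a holomorphic primitive $X_0$ exists on $\Sigma_U$. It extends to the Stein manifold $U\times\mathbb C$, and Weierstrass division by $F$ replaces the extension by a polynomial in $y$.

The left side of the symbol equation now vanishes on $\Sigma_U$, so it equals $C_0F$ for a polynomial $C_0$. As operators, $G+\hbar^{-1}[L,X_0]-C_0L=\hbar G_1$ with $G_1\in\mathcal D$. Iterating proves (A.1).

Take $G=\delta L$. Then $L(\delta\psi-\hbar^{-1}X\psi)=0$ for each WKB solution. The expression in parentheses has the form $\chi\psi$, with $\chi$ a Laurent series in $\hbar$. The first non-constant coefficient $\chi_k$ would satisfy $F_y\chi_k'=0$, so $\chi$ is constant. Thus
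$$\delta\lambda=d\Phi,\qquad\Phi=\frac{X\psi}{\hbar\psi},\tag{A.2}$$
and $\Phi$ is meromorphic on $\Sigma_U$ at each order. In particular, $\delta\lambda$ has no residues at turning points. For $\delta=\hbar\partial_\hbar$ this gives $\operatorname{Res}P_k\,dz=0$ for $k\ne1$, which is the statement about $\lambda^\circ$ used in Section 2.

### A.2 Proof of Eq. (2.5)

We use one matrix identity twice. Suppose that
$$\mathsf A=\mathsf g\mathsf M\mathsf g^{-1}+\mathsf g'\mathsf g^{-1},\qquad\delta_1\mathsf M=\mathsf Y'+[\mathsf Y,\mathsf M],\qquad\mathsf X=(\delta_1\mathsf g+\mathsf g\mathsf Y)\,\mathsf g^{-1}.$$
With $\mathsf m=\mathsf g^{-1}\delta_2\mathsf g$, we have $\mathsf g^{-1}(\delta_2\mathsf A)\mathsf g=\delta_2\mathsf M+\mathsf m'+[\mathsf m,\mathsf M]$. The product rule and cyclicity of the trace give
$$\operatorname{tr}(\mathsf X\,\delta_2\mathsf A)=\operatorname{tr}(\mathsf Y\delta_2\mathsf M)+(\operatorname{tr}\mathsf Y\mathsf m)'+\rho,\qquad\rho=\operatorname{tr}(\delta_1\mathsf g\,\mathsf g^{-1}\delta_2\mathsf A)-\operatorname{tr}(\mathsf m\,\delta_1\mathsf M).\tag{A.3}$$

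Let $\mathsf A$ be the companion matrix of $\hbar^{-N}L$. It equals the upper shift matrix $\mathsf E$ plus a matrix supported in the last row. Define
$$\mathsf W_{kj}=\psi_j^{-1}\partial_z^{k-1}\psi_j,\qquad\Lambda=\operatorname{diag}(\psi_j'/\psi_j),$$
so that $\mathsf A=\mathsf W\Lambda\mathsf W^{-1}+\mathsf W'\mathsf W^{-1}$. Near any point of the $z$-sphere, let $\Phi$ be the diagonal matrix of local primitives of $\delta_1\lambda$. Its entries are Puiseux series without logarithms.

*First application.* Take $(\mathsf g,\mathsf M,\mathsf Y)=(\mathsf W,\Lambda,\Phi)$. The remainder $\rho$ contains no primitives and is symmetric in the sheets. At each order it is therefore a rational function of $z$, and the residues of $\rho\,dz$ sum to zero. The residue of $\operatorname{tr}(\Phi\,\delta_2\Lambda)\,dz$ at $z_0$ is the sum of the terms of (2.3) above $z_0$. Hence
$$\Omega(\delta_1,\delta_2)=\sum_{z_0\in\mathbb P^1}\operatorname{Res}_{z_0}\operatorname{tr}(\mathsf X\,\delta_2\mathsf A)\,dz,\qquad\mathsf X=(\delta_1\mathsf W+\mathsf W\Phi)\mathsf W^{-1}.\tag{A.4}$$

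For $z_0\notin\mathcal P$, choose the primitive (A.2). Then
$$\sum_l\mathsf X_{kl}\,\partial_z^{l-1}\psi_j=\partial_z^{k-1}(\Phi_j\psi_j)=\hbar^{-1}\partial_z^{k-1}X\psi_j .$$
The $k$th row of $\mathsf X$ thus consists of the coefficients of $\hbar^{-1}\partial_z^{k-1}X$ reduced modulo $L$. These are holomorphic because the leading coefficient of $L$ is constant. The matrix $\delta_2\mathsf A$ is holomorphic too, so $z_0$ does not contribute to (A.4).

*Second application.* Let $p\in\mathcal P$. The leading principal minors of $\mathsf W$ begin with Vandermonde determinants in the $y_j/\hbar$, so they are invertible as series in $\hbar$ with Puiseux coefficients. Write $\mathsf W=\mathsf n\mathsf b$, with $\mathsf n$ lower unipotent and $\mathsf b$ upper triangular, and set
$$\mathsf M=\mathsf b\Lambda\mathsf b^{-1}+\mathsf b'\mathsf b^{-1}=\mathsf n^{-1}\mathsf A\mathsf n-\mathsf n^{-1}\mathsf n'.$$
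The first expression is upper triangular with diagonal entries $w_j$. The second is $\mathsf E$ plus a lower triangular matrix. Therefore $\mathsf M=\mathsf E+\operatorname{diag}(w_j)$, which is the factorization (2.4).

Apply (A.3) with $\mathsf g=\mathsf n$ and $\mathsf Y=(\delta_1\mathsf b+\mathsf b\Phi)\mathsf b^{-1}$. The matrix $\mathsf X$ is the same as before. Now $\rho=0$, since each of its terms is the trace of a strictly lower triangular matrix times a lower triangular one. The matrix $\mathsf Y$ is upper triangular, so the diagonal of $\delta_1\mathsf M=\mathsf Y'+[\mathsf Y,\mathsf M]$ reads $\mathsf Y_{jj}'=\delta_1w_j$. We obtain
$$\operatorname{Res}_p\operatorname{tr}(\mathsf X\,\delta_2\mathsf A)\,dz=\mathcal I_p ,\tag{A.5}$$
which proves (2.5).

### A.3 Proof of Eq. (2.6)

The local pairing $\mathcal I_p$ is bilinear and, by integration by parts, antisymmetric. We show that it equals its classical value at each pole.

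*Moving poles.* Write $\delta=\bar\delta-(\delta p)\partial_z$, where $\bar\delta$ acts at fixed $x$. Comparing the coefficients of $\partial_z^{N-1}$ and $\partial_z^{N-2}$ in (2.4) shows that $\sum_jw_j^2$ and $\hbar^{-2}\sum_jy_j^2$ differ by a total derivative. Thus
$$\mathcal I_p(\bar\delta,-\partial_z)=\tfrac12\,\delta\operatorname{Res}_p\sum_jw_j^2\,dz=\tfrac12\,\delta\operatorname{Res}_p\sum_j\frac{y_j^2}{\hbar^2}\,dz\tag{A.6}$$
is classical. It remains to treat poles at fixed positions.

*Irregular poles.* Expand $w_j=\sum_k\hbar^{k-1}w_{j,k}$. Each $w_{j,k}$ is a polynomial in the $y_i$, their derivatives and the inverse differences $(y_i-y_l)^{-1}$. Rescaling $(y,\hbar)$ and $(z,\hbar)$ shows that it has degree $1-k$ in the $y_i$ and contains $k$ derivatives. Since the $\alpha_j$ are distinct,
$$w_{j,k}\,dz=x^{(k-1)r}\big(C_{j,k}(\alpha)+o(1)\big)\frac{dx}x .$$
The same holds for $P_k\,dz$. Its residue therefore vanishes for $k\ge2$, and it is a fixed number for $k=1$. Preserving the classical residues thus preserves the quantum ones.

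The term of $\mathcal I_p$ that pairs $\delta_1w_{j,k}$ with $\delta_2w_{j,l}$ is the residue of a form of size $o(x^{(k+l-2)r})\,dx/x$, because $\delta_1\alpha_j=0$. It vanishes for $k+l\ge2$.

For $k+l=1$, put $y_{ji}=y_j-y_i$. The amplitude $F_y^{-1/2}$ and the Vandermonde factors in (2.4) give
$$w_{j,1}=\frac12\,\partial_z\Big(\sum_{i<j}\log y_{ji}-\sum_{i>j}\log y_{ji}\Big).$$
The two terms of this order therefore add up to
$$\frac1{2\hbar}\sum_{i<j}\operatorname{Res}_p\Big(\frac{\delta_1y_{ji}}{y_{ji}}\,\delta_2y_{ji}-\frac{\delta_2y_{ji}}{y_{ji}}\,\delta_1y_{ji}\Big)dz=0 .$$
Only $k=l=0$ survives.

*Fuchsian poles.* Let $\tilde L=x^NL$, or $\tilde L=(-z)^NL$ at infinity. This is a monic polynomial in $\hbar x\partial_x$ with holomorphic coefficients, and its leading symbol is $\tilde F=\prod_j(\eta-\eta_j)$. Fixing the classical residues fixes the most singular coefficient allowed in each $f_k$, so $\delta\tilde L$ is divisible by $x$.

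Commutators in the ring generated by $\hbar x\partial_x$ and holomorphic functions are divisible by $\hbar x$. The leading symbol of $(\hbar x)^{-1}[\tilde L,X]$ is $\tilde F_\eta\partial_xX_0-\tilde F_x\partial_\eta X_0$. Since the curve $\tilde F=0$ is smooth, the induction of Section A.1 applies and solves
$$\delta\tilde L+\hbar^{-1}[\tilde L,X]=xC\tilde L .$$
Equation (A.2) follows, so $\delta$ preserves the quantum residues.

Now use $(x\partial_x)^{k-1}\psi$ in place of $\partial_z^{k-1}\psi$. This change of basis does not depend on the parameters, so it leaves $\operatorname{tr}(\mathsf X\,\delta_2\mathsf A)\,dz$ unchanged. In the new basis both $\mathsf X$ and $\delta_2\mathsf A\,dz$ are holomorphic at $x=0$. By (A.5), $\mathcal I_p=0$ at every order, including the classical one. This completes the proof of (2.6).

## Appendix B. A cycle passing through a node

Call a power series in $\hbar$ *regular* if its coefficients are holomorphic in $s$ near $s_*$. Place the node at $z=0$ and drop the index $n$. Let $\Gamma$ start at $z=\epsilon$ on the incoming sheet, go around one of the two nearby turning points, and end at $z=\epsilon$ on the outgoing sheet. Where the classical action $J_0$ is non-zero, we prove that
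$$\hbar\int_\Gamma\lambda^\circ=\hbar\,\mathcal G(J/\hbar)+J\log\hbar+R,\qquad R\ \text{regular}.\tag{B.1}$$
We also prove that the differential of the leading term of $R$ at $s_*$ is
$$dR_0=-\log(\kappa\epsilon^2)\,dJ_0+O(\epsilon).\tag{B.2}$$
For Schrödinger equations, (B.1) gives Hypothesis W of [10]. It is closely related to the Weber normal form for merging turning points of Aoki, Kawai and Takei [19]. The argument below is direct and uniform in all parameters.

*Reduction to second order.* We factorize locally, as in [22]. Since $F_{yy}\ne0$, we have $F=F_1F_2$ near $z=0$, where $F_2$ is quadratic in $y$, contains the two crossing sheets, and is coprime to $F_1$. This lifts to $L=L_1L_2$ with coefficients holomorphic in $(z,s)$, because at each order one solves a linear system whose determinant is the resultant of $F_1$ and $F_2$.

Write $L_2=(\hbar\partial_z-\phi)^2-Q$. Let $p_\pm$ be the formal solutions of $p^2+\hbar p'=Q$, and let $P=\frac12(p_+-p_-)$, regarded as a function on the two sheets. Then
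$$\hbar\lambda^\circ=(\phi+P)\,dz-\tfrac\hbar2\,d\log(P/F_y).$$
The logarithm is single valued near the node, since the leading term of $P/F_y$ is $1/(2F_1)$. It contributes nothing to $J$, and only a regular endpoint term of order $\hbar$ to (B.1). The holomorphic form $\phi\,dz$ contributes to neither. It therefore suffices to study $T=\int_\Gamma P\,dz$. Using $\sqrt\kappa\,z$ as the coordinate, we may assume $\kappa=1$ and $Q_0(z,s_*)=z^2/4+O(z^3)$.

*Interpolation at fixed action.* For $0\le\tau\le1$, put
$$Q^\tau=\tau Q+(1-\tau)\frac{z^2}4-E .$$
At $s=s_*$ and $E=0$, its classical action vanishes and has $E$-derivative $1$. There is therefore a unique regular $E(\tau,s,\hbar)$, with $E_0(\tau,s_*)=0$, for which the quantum action equals $J$ for all $\tau$. At the endpoints, $E(1)=0$ and $E(0)=J$. The two turning points stay distinct along the way, since a collision would force $J_0=0$.

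We next solve, with $\nu$ holomorphic in $z$ and $e$ constant in $z$,
$$\frac{dQ^\tau}{d\tau}=2Q^\tau\nu'+(Q^\tau)'\nu-\frac{\hbar^2}2\nu'''+e .\tag{B.3}$$
At each order one must invert the map $(\nu,e)\mapsto2Q_0^\tau\nu'+(Q_0^\tau)'\nu+e$. For $Q_0^\tau=z^2/4$ this is $\frac12z(z\nu)'+e$, which is a bijection.

Use the norm $\|\sum f_kz^k\|=\sum|f_k|r^k$. The perturbation by $\Delta=Q_0^\tau-z^2/4$ has relative norm at most $4\|\Delta\|/r^2+2\|\Delta'\|/r$, which is $O(r)$ at $s_*$. For small $r_0$ and $s$ near $s_*$, it is below $\frac12$ for all $\tau$ and all $r\in[r_0/2,r_0]$. The Neumann series then inverts the map on functions holomorphic in $|z|<r_0$, holomorphically in $s$. So (B.3) has a regular solution.

Substitution in the linearized Riccati equation shows that the $\nu$-terms of (B.3) change $p_\pm$ by $(\nu p_\pm-\frac\hbar2\nu')'$, and hence $P$ by $(\nu P)'$. They do not change $J$. Thus $0=dJ/d\tau=-e\,\partial_EJ$, which forces $e=0$. It follows that
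$$T\big|_{\tau=1}-T\big|_{\tau=0}=2\int_0^1\nu P\big|_{z=\epsilon}\,d\tau ,\tag{B.4}$$
with $P$ on the outgoing sheet. The right side is regular.

At $s_*$ the leading term of the left side of (B.3) is $O(z^3)$, so $\nu_0=O(z^2)$. The differential of the leading integrand in (B.4) is then $P_0\,d\nu_0+\nu_0\,dQ_0^\tau/(2P_0)=O(\epsilon)$.

*The Weber equation.* At $\tau=0$ we have $Q=z^2/4-J$. The classical integral is
$$2\int_{2\sqrt J}^{\epsilon}\sqrt Q\,dz=J\log J-J+\Big[\frac{\epsilon^2}2-J\log\epsilon^2+O(J^2)\Big],$$
where the bracket is holomorphic in $J$. For the corrections we use the known Voros coefficient of the Weber equation [20],
$$\frac2\hbar\int_{2\sqrt J}^\infty\big(P-\sqrt Q\big)\,dz=\sum_{k\ge1}\frac{(2^{1-2k}-1)\,\mathrm B_{2k}}{2k(2k-1)}\Big(\frac\hbar J\Big)^{2k-1},$$
where twice the integral means the contour around the turning point. The part of this integral from $\epsilon$ to $\infty$ is holomorphic at $J=0$ at each order. Together with (B.4), these two formulas prove (B.1) and (B.2).

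## Appendix C. Periods

For (5.1), write $F=f(y)+q(z)$ with $f=y^3+vy$. The second-order Bohr–Sommerfeld formula [23] gives
$$\hbar B=\frac1{2\pi i}\oint\Big[y+\frac{\hbar^2}{24}\,\partial_c^2\big(f'(y)\,q''(z)\big)\Big]dz+O(\hbar^3).\tag{C.1}$$
This can be checked directly. Modulo total derivatives, both $P_2$ and the coefficient of $\hbar^2$ in (C.1) equal $y'^2\big[f''^3/(8f'^3)-f''f'''/(6f'^2)\big]$.

Near a critical point, write $f$ or $q$ as $g=g_c+At^2(1+pt+rt^2)=g_c+\xi^2$. Normalize the even parts of $dt/d\xi$ and $g''\,dt/d\xi$ to $1+\alpha_1\xi^2+\alpha_2\xi^4+\cdots$ and $1+\tilde\alpha_1\xi^2+\tilde\alpha_2\xi^4+\cdots$. Lagrange inversion gives
$$\begin{aligned}A\alpha_1&=\tfrac{15}8p^2-\tfrac32r,&A^2\alpha_2&=\tfrac{1155}{128}p^4-\tfrac{315}{16}p^2r+\tfrac{35}8r^2,\\ A\tilde\alpha_1&=-\tfrac{21}8p^2+\tfrac92r,&A^2\tilde\alpha_2&=-\tfrac{1365}{128}p^4+\tfrac{525}{16}p^2r-\tfrac{85}8r^2.\end{aligned}$$
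Denote these coefficients by $\alpha$ for $f$ and by $\beta$ for $q$, and put $e=-f_c-q_c$. By Stokes' theorem, (C.1) becomes an integral over the disc $\xi_f^2+\xi_q^2\le e$:
$$\begin{aligned}\pm2\sqrt{-A_fA_q}\;\hbar B={}&e+\frac{\alpha_1+\beta_1}4e^2+\frac{3\alpha_2+3\beta_2+\alpha_1\beta_1}{24}e^3\\&+\frac{\hbar^2A_fA_q}{24}\Big[2(\tilde\alpha_1+\tilde\beta_1)+(3\tilde\alpha_2+3\tilde\beta_2+\tilde\alpha_1\tilde\beta_1)e\Big]+\cdots.\end{aligned}$$
With the orientations of Section 5.2, the sign is negative at the node $0$ and positive at the other two.

Set $a=-4$, $V=v+3$ and $U=\sqrt2\,b$, and define
$$X_0=4\sqrt3\,\hbar B_0,\qquad X_\pm=4\sqrt6\,\hbar B_\pm,\qquad d_0=-e_0,\qquad d_\pm=e_\pm .$$
We count $V,U,d_n,\hbar$ as first order and work through third order. We drop constant multiples of $\hbar^3$, which do not affect (5.4). Then
$$\mathcal N_nX_n=d_n+k_nd_n^2+\tfrac{13585}{3981312}\,d_n^3+\hbar^2\gamma_n,$$
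where
$$\begin{aligned}\mathcal N_0&=1-\tfrac V{12}-\tfrac{V^2}{96}-\tfrac{3U^2}{512},&\mathcal N_\pm&=\big(1-\tfrac V{12}-\tfrac{V^2}{96}\big)\big(1\mp\tfrac{3U}{64}-\tfrac{21U^2}{8192}\big),\\ k_0&=\tfrac7{1152}-\tfrac{5V}{576},&k_\pm&=k_0\pm\tfrac{87U}{16384},\\ \gamma_0&=\tfrac{53}{288}-\tfrac{137V}{1728}+\tfrac{32471\,d_0}{331776},&\gamma_\pm&=-\tfrac1{144}-\tfrac{83V}{864}\pm\tfrac{283U}{6144}+\tfrac{14867\,d_\pm}{165888}.\end{aligned}$$
Eliminating $c$ from the three critical values gives
$$d_0+\frac{d_++d_-}2=2V-\frac{V^2}6-\frac{V^3}{108}+\frac{3U^2}{64},\qquad\frac{d_--d_+}2=U-\frac{U^3}{2048}.$$
Write $X_0=X$ and $X_\pm=Y\mp Z$. Solving these equations order by order, we find
$$\begin{aligned}V={}&\frac{X+Y}2-\frac{7(X^2+Y^2+Z^2)}{2304}-\frac{17\hbar^2}{192}\\&-\frac7{7962624}\Big[109(X^3+Y^3)-144XY(X+Y)+(720X+75Y)Z^2+12\hbar^2(727X+446Y)\Big]+\cdots.\end{aligned}$$
Substitution in $\mathscr H=-24v/7\hbar^2$ gives (5.3).
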